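\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newtheorem{conj}[theo]{Conjecture}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\wt}{\widetilde}

\title{On zero-cycles of Lagrangian fibered hyper-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that the rank strata of a Lagrangian fibration govern the rational
equivalence of points. As a consequence, we prove Voisin's conjecture that the
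filtration of $\CH_0$ by the dimension of orbits splits the Bloch--Beilinson
filtration, for projective hyper-K\"ahler manifolds with an isotropic divisor
class which have dimension at most $6$, or are of any known deformation type,
or more generally have certain nonzero Chern numbers. We also show that her
conjecture on the support of Chern monomials holds for single Chern classes and
fails for $c_2^2$.
\end{abstract}

\section{Introduction}

By a theorem of Beauville and Voisin \cite{beauvoi}, all points of a projective
$K3$ surface $S$ that lie on rational curves have the same class $o_S$. The same
is true for any curve whose points are rationally equivalent in $S$
\cite{voisinK3}. The degree map on $\CH_0(S)$ thus has a splitting of geometric
origin. Beauville \cite{beauspli} predicted that the Bloch--Beilinson filtration
$F_{BB}$ splits naturally for every projective hyper-K\"ahler manifold, and
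Voisin \cite{voisincoiso} said what the splitting should be for zero-cycles.

Let $X$ be projective hyper-K\"ahler of dimension $2n$, with symplectic form
$\sigma$ and Beauville--Bogomolov form $q$. Chow groups have rational
coefficients. The {\it orbit} $O_x=\{y\in X,\ [y]=[x]\}$ of a point is a countable
union of closed algebraic subsets. Let $S_iX$ be the set of points with
$\dim O_x\geq i$, and let $S_i\CH_0(X)$ be the span of their classes.

\begin{conj}[{\cite[Conjectures 0.4 and 0.8]{voisincoiso}}]\label{conjvoisin}
For $0\leq i\leq n$, one has $\dim S_iX=2n-i$, and the map
$$S_i\CH_0(X)\rightarrow \CH_0(X)/F_{BB}^{2n-2i+2}\CH_0(X)$$
is an isomorphism.
\end{conj}

Here $F_{BB}$ is conjectural, and in each example it is replaced by an explicit
filtration with which it must coincide. In this sense the conjecture is
known for Hilbert schemes of $K3$ surfaces \cite{voisincoiso}, for generalized
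Kummer varieties \cite{linkum}, and for moduli spaces of sheaves on $K3$ surfaces
\cite{syz}, \cite{lizhang}, possibly twisted \cite{clzz}, \cite{mazzanti}. There are partial
results for moduli spaces on abelian surfaces \cite{clz}, \cite{mpp}. All these
works transfer the question to a surface. For an arbitrary Lagrangian fibration,
Lin \cite{lin} proved that $S_nX$ is not empty.

Our purpose is to treat Conjecture \ref{conjvoisin} using only a Lagrangian
fibration $f:X\rightarrow B$. We rely on two recent theorems. The base $B$ is $\PP^n$
\cite{openaibase}, \cite{liu}. A nonzero nef isotropic line bundle on a compact
hyper-K\"ahler manifold defines a Lagrangian fibration (the SYZ conjecture,
\cite{engelmauri}, \cite{openaisyz}). Our starting point is the study by Voisin
\cite{voisinchern} of the rank of $df$ and of its relation with Chern classes. Put
$$r(b):=\min_{x\in X_b}{\rm rank}\,df_x,\qquad B_{\leq k}:=\{b\in B,\ r(b)\leq k\}.$$
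The set $B_{\leq k}$ is closed, of dimension at most $k$ by Sard's theorem.
Our first two results hold for every Lagrangian fibration of a projective
hyper-K\"ahler manifold, whatever its singular fibers are.

\begin{theo}\label{theofiber}
For every $x\in X$, one has $\dim O_x\geq n-r(f(x))$.
\end{theo}

\begin{theo}\label{theoorbit}
For every $x\in X$, one has $\dim f(O_x)=\dim O_x$.
\end{theo}

The difficulty in Theorem \ref{theofiber} comes from the nonreduced components
of the fibers, where the Hamiltonian flows need not move the points at all.
Together, the two theorems show that, if $\dim B_{\leq n-i}=n-i$, an orbit has
dimension at least $i$ exactly when it meets $f^{-1}(B_{\leq n-i})$.

Assume now that $X$ has a nonzero class $L\in{\rm NS}(X)$ with $q(L)=0$. This is
automatic if the Picard number is at least $5$. Then $X$ is birational to a
Lagrangian fibered manifold. Multiplication along the fibers gives a rational
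self-map $\mu$ of $X$ with $\mu^*\sigma=m\sigma$, $m\geq2$, and a decomposition
$$\CH_0(X)=\bigoplus_{k=0}^n\CH_0(X)_{2k},\qquad
\CH_0(X)_{2k}:={\rm Ker}\,(\mu_*-m^k)$$
(see Section \ref{secselfmap}). As $\mu^*$ acts by $m^k$ on $H^{2k,0}(X)$, the
Bloch--Beilinson axioms force $F_{BB}^{2k}\CH_0(X)=\oplus_{j\geq k}\CH_0(X)_{2j}$.
We take this as the definition of $F_{BB}$. Recall finally the generalized Fujiki
constants, which are the deformation invariants defined by
$\int_Xc_{2i}(X)\alpha^{2n-2i}=C(c_{2i})\,q(\alpha)^{n-i}$ for $\alpha\in H^2(X)$.
The main result of this paper is the following.

\begin{theo}\label{theomain}
Let $X$ be a projective hyper-K\"ahler manifold of dimension $2n$ with a nonzero
isotropic class $L\in{\rm NS}(X)$, and let $0\leq i\leq n$. Assume that
$C(c_{2i})\neq0$, or that $i=n$ and $C(c_{2n-2})\neq 0$. Then $\dim S_iX=2n-i$ and
$$S_i\CH_0(X)=\bigoplus_{k\leq n-i}\CH_0(X)_{2k}=L^i\cdot\CH_i(X).$$
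\end{theo}

\begin{coro}\label{coromain}
Let $X$ be a projective hyper-K\"ahler manifold with a nonzero isotropic divisor
class. Then Conjecture \ref{conjvoisin} holds for $i\leq2$. It holds for all $i$
if $\dim X\leq6$, or if $X$ is of $K3^{[n]}$, generalized Kummer, OG6 or OG10
deformation type.
\end{coro}

For $i=n$, this says that all constant cycle Lagrangian subvarieties define the
same zero-cycle $o_X$, and that $L^n\cdot\gamma\in\Q\, o_X$ for every $n$-cycle
$\gamma$ and every isotropic class $L$.

\begin{rema}{\rm We do not know whether $C(c_{2i})\neq0$ for every hyper-K\"ahler
manifold. For a hypothetical new deformation type, the cases $i\geq 3$ with
$n\geq4$ therefore remain conditional on this topological statement. Our method
says nothing when there is no isotropic divisor class.}
\end{rema}

Voisin also conjectured \cite[Conjecture 1.6]{voisinchern} that a Chern monomial
$c_I\in\CH^{2i}(X)$ is {\it supported in codimension $i$ on $B$}, that is, vanishes
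on $X\setminus f^{-1}(B^i)$ for some closed subset $B^i\subset B$ of codimension $i$.
She proved this for $c_{2i}(X)$ under an assumption on the rank strata. The
assumption can be removed, but the conjecture is false.

\begin{theo}\label{theosupport}
(i) For any Lagrangian fibration of a projective hyper-K\"ahler manifold,
$c_{2i}(X)$ is supported in codimension $i$ on $B$.

(ii) For the Beauville--Mukai system $X\rightarrow\PP^5$ of a very general $K3$ surface
of degree $8$, the class $c_2(X)^2$ is not supported in codimension $2$ on $\PP^5$.
\end{theo}

Section \ref{secfam} contains preliminaries on families of zero-cycles, and
Section \ref{secrank} studies the loci $B_{\leq k}$. Theorems \ref{theofiber},
\ref{theoorbit}, \ref{theomain} and \ref{theosupport} are proved in Sections
\ref{secfiber} to \ref{secsupport}. Until Section \ref{secmain},
$f:X\rightarrow B=\PP^n$ is a Lagrangian fibration, $L=f^*\mathcal{O}(1)$, and $H$ is
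an ample line bundle with a K\"ahler form $\omega\in c_1(H)$. By \cite{matsushita},
$f$ is flat and all components of its fibers are Lagrangian.

\section{Families of zero-cycles}\label{secfam}

A {\it family} on a smooth irreducible variety $T$ is a map $Z:T\rightarrow\CH_0(X)$
given by a codimension $2n$ cycle on $T\times X$. We use the following standard
facts.
\begin{enumerate}
\item[(F1)] The locus where two families agree is a countable union of closed
subsets. So they agree everywhere if they agree on a dense open set. A family on
a dense open set extends to $T$.
\item[(F2)] A family which is constant on the fibers of a surjective morphism
$T\rightarrow T'$ comes from $T'$. A family on a rational curve is constant. A
family on a semi-abelian variety comes from its abelian quotient and is invariant
under torsion translations.
\item[(F3)] (Mumford \cite{mumford}) A family $Z$ defines a holomorphic $2$-form on $T$,
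which depends only on the map $Z$ and commutes with pull-back. If $Z(t)=[h(t)]$
for a morphism $h:T\rightarrow X$, this form is $h^*\sigma$.
\end{enumerate}

In the spirit of Roitman \cite{roitman}, define the dimension of a subset
$\Sigma\subset\CH_0(X)$ as the least $\kappa$ such that $\Sigma$ is covered by
countably many families on varieties of dimension at most $\kappa$.

\begin{lemm}\label{leroitman}
Let $Z$ be a family on $T$ and $\kappa=\dim Z(T)$. Among the irreducible closed
subsets of $T\times T$ which contain the diagonal and on which $Z(t)=Z(t')$, there
is a largest one $R$. It has codimension $\kappa$. Moreover $\dim Z(T^*)=\kappa$ if
$T^*\subset T$ is the complement of countably many proper closed subsets.
\end{lemm}
\begin{proof}
Let $R_1,R_2$ be two such subsets and let $\eta$ be the geometric generic point of
$T$. Choose a component $V_j$ through $\eta$ of the fiber of $R_j$ over $\eta$. The
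closure of the image of $V_1\times V_2$ in $T\times T$ is again such a subset. It
contains $R_2$ and the transpose of $R_1$. Hence a subset $R$ of maximal dimension,
say $\dim T+s$, contains all the others.

We may assume that $T$ is projective. A smooth complete intersection of codimension
$s$ meets every fiber of $R$, so $\kappa\leq\dim T-s$. Conversely, let
$\kappa^*=\dim Z(T^*)$. By (F1), there are a generically finite cover
$\Gamma\rightarrow T$ and a dominant map $\Gamma\dashrightarrow T'$, with
$\dim T'\leq\kappa^*$, along whose fibers $Z$ is constant. The component of
$\Gamma\times_{T'}\Gamma$ containing the diagonal gives $s\geq\dim T-\kappa^*$.
As $\kappa^*\leq\kappa$, the lemma follows.
\end{proof}

\begin{lemm}\label{lelinear}
Let $\cG\rightarrow S$ be a semi-abelian scheme over a smooth irreducible projective
variety, and $m\geq2$. Let $z$ be a family on $\cG$ such that $z(g)=z(g')$ implies
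$z(mg)=z(mg')$. Assume that the set $z(\cG_s)$ does not depend on $s$, and let
$\kappa$ be its dimension. Then there exist a surjection $S'\rightarrow S$ with $S'$
smooth, irreducible and projective, an abelian variety $Q$ of dimension $\kappa$, a family
$\bar z$ on $Q$, and a morphism $\phi:\cG_{S'}\rightarrow Q$ which is a surjective
homomorphism on every fiber, such that $z=\bar z\circ\phi$.
\end{lemm}
\begin{proof}
Over a dense open set $S^0$, $\cG$ is an extension by a torus of an abelian scheme
$\cA$, of relative dimension $l$ say, and $z$ comes from $\cA$. Let
$R\subset\cA\times\cA$ be given by Lemma \ref{leroitman}. By maximality, $R$ is stable
under multiplication by $m$. Let $v\in\cA_s$ be a general point of $\cA$. Near
$(v,v)$, the set $R\cap(\cA_s\times\cA_s)$ lies in the subset which Lemma
\ref{leroitman} attaches to $z_{\mid\cA_s}$. So the fiber of
$R\rightarrow\cA\times S^0$ has dimension at most $l-\kappa$ at $(v,v)$. Since
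$\dim R=\dim(\cA\times S^0)+l-\kappa$, this map is dominant. By symmetry, so is
$R\rightarrow S^0\times\cA$.

For general $(s,s_0)$, the components of $R\cap(\cA_s\times\cA_{s_0})$ thus have
codimension $\kappa$ and dominate both factors. Multiplication by $m$ maps this
finite set of components to itself. So one of them is stable under a power of $m$,
hence is a torsion translate of an abelian subvariety $\Gamma$
\cite[Lemme 10]{hindry}. By (F2), $z(v)=z(v')$ for $(v,v')\in\Gamma$. Therefore $z$
descends to a family $\bar z$ on $Q:=\cA_{s_0}/(\Gamma\cap\cA_{s_0})$, which has
dimension $\kappa$, and $\Gamma$ defines a homomorphism $\phi_s:\cA_s\rightarrow Q$
with $z=\bar z\circ\phi_s$.

Fix $s_0$ and let $s$ vary. By countability, we may take the $\phi_s$ to form a
homomorphism to a fixed $Q$ over a dense open set of some $S'$. It extends to the
smooth variety $\cG_{S'}$, because $Q$ is an abelian variety. By (F1),
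$z=\bar z\circ\phi$ everywhere. Finally $\phi$ is surjective on each fiber because
$\dim z(\cG_s)=\dim Q$.
\end{proof}

\subsection{The case of Lagrangian fibrations}\label{secselfmap}

Let $B^0\subset B$ be the set of regular values. Then $X^0=f^{-1}(B^0)$ is a torsor
under its relative Albanese scheme $A\rightarrow B^0$. Let $\theta$ be a line bundle
with $q(\theta,L)>0$. It is ample on the smooth fibers, since the restriction of
$H^2(X,\Q)$ to such a fiber has kernel $L^\perp$ (see \cite{lin}). Let
$d=\deg\theta^n_{\mid X_b}$ and $m=d+1$. For $x\in X_b$, $b\in B^0$, put
$$u(x):={\rm alb}(d[x]-\theta^n_{\mid X_b})\in A_b,\qquad\mu(x):=x+u(x).$$
The map $u:X^0\rightarrow A$ is finite \'etale. Take a zero $o$ of $u$ as origin of
$X_b$. Then $\theta$ is symmetric in ${\rm Pic}(X_b)\otimes\Q$, we have
$\theta^n_{\mid X_b}=d[o]$, and $u$ and $\mu$ are the multiplications by $d$ and $m$.
The points $o$ form Lin's constant cycle subvariety \cite{lin}. By (F2), there is a
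family $z$ on $A$ such that
\begin{equation}\label{eqz}
z(u(x))=[x],\qquad \mu_*z(g)=z(mg).
\end{equation}
Splitting $\CH_0$ by a rational self-map is a device familiar from the variety of
lines of a cubic fourfold \cite{shenvial}. Write
$W_k:=\oplus_{j\leq k}\CH_0(X)_{2j}$.

\begin{lemm}\label{lemu}
One has $\mu^*\sigma=m\sigma$, $W_n=\CH_0(X)$, and
$W_k\subset\theta^{n-k}\cdot\CH_{n-k}(X)$.
\end{lemm}
\begin{proof}
The form $\mu^*\sigma$ is a multiple of $\sigma$, and contraction with a vertical
vector shows that the factor is $m$. The group $\CH_0(X)$ is generated by points of
smooth fibers. For such a fiber, $\CH_0(X_b)=\oplus_{j=0}^n\CH^n_{(j)}(X_b)$, where
$\mu_*$ acts by $m^j$ on the $j$-th summand \cite{beauab}. Finally
$\CH^n_{(j)}(X_b)=\theta^{n-j}\cdot\CH^j_{(j)}(X_b)$ by \cite{kunnemann}.
\end{proof}

\section{Rank loci and Chern classes}\label{secrank}

For a covector or a $1$-form $\xi$ on $B$, let $\chi_\xi$ be the vertical vector
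field defined by $\chi_\xi\lrcorner\,\sigma=f^*\xi$. We start with a well-known
remark.

\begin{lemm}\label{lelambda}
Let $g:Y\rightarrow P$ be a proper morphism of smooth varieties. The set
$\Lambda_g\subset\Omega_P$ of pairs $(b,\xi)$ such that $g^*\xi$ vanishes at some
point of $Y_b$ is a closed cone of dimension at most $\dim P$.
\end{lemm}
\begin{proof}
It is the image of $\{(y,\xi),\ g^*\xi=0\ {\rm in}\ \Omega_{Y,y}\}$ under a proper map,
and the Liouville form pulls back to zero there. So $\Lambda_g$ is isotropic.
\end{proof}

Let $b\in B$, let $U$ be a small ball around $b$, and $X_U=f^{-1}(U)$. Then
$H^*(X_U)=H^*(X_b)$. For a component $F$ of $X_b$, let $\wt F$ be its functorial
resolution, to which the automorphisms of $F$ lift. Denote by $\overline H^1(X_b)$ the
weight one quotient of $H^1(X_b,\Q)$. It is the image of $H^1(X_b,\Q)$ in
$\oplus_FH^1(\wt F,\Q)$. The next statement is a variant, for arbitrary fibers, of
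\cite[Proposition 5.17]{arinkinfedorov} and \cite[Proposition 4.5]{voisinchern}.
See \cite{dcks} for group actions on general Lagrangian fibrations.

\begin{prop}\label{proptorus}
(i) The real torus $\TT=H^1(X_b,\mathbb{R})/H^1(X_b,\mathbb{Z})$ acts on $X_U$ by
holomorphic automorphisms preserving $f$ and $\sigma$. Pull-back by an orbit map
factors through an injection $\overline H^1(X_b)\rightarrow H^1(\TT,\Q)$.

(ii) One has $\dim\overline H^1(X_b)=2r(b)$, and $\TT$ has a subtorus $\TT'$ of this
dimension acting with finite stabilizers.
\end{prop}
\begin{proof}
(i) Let $\alpha$ be a closed real $1$-form on $X_U$. The current
$\xi_\alpha=f_*(\sigma\wedge\omega^{n-1}\wedge\alpha)$ is closed of type $(1,0)$, so
it is a closed holomorphic $1$-form on $U$. On a smooth fiber $X_t$, the field
$\chi_{\xi_\alpha}$ is, up to sign, the invariant field given by the class in
$H_1(X_t,\mathbb{R})$ which is Poincar\'e dual to $\omega^{n-1}\wedge\alpha$. Its time
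one flow is the identity if $\alpha$ has integral periods. These flows define the
action. The pairing between $H_1(\TT)=H^1(X_b)$ and $H^1(X_b)$ given by an orbit
is, up to sign,
$$(\alpha,\beta)\mapsto\int_{X_t}\omega^{n-1}\wedge\alpha\wedge\beta
=\sum_Fm_F\int_{\wt F}\omega^{n-1}\wedge\alpha\wedge\beta,$$
where the $m_F>0$ are the multiplicities. The right hand side polarizes
$\overline H^1(X_b)$, which proves (i).

(ii) Let $2a=\dim\overline H^1(X_b)$. A rational complement of the kernel of the
pairing defines a subtorus $\TT'$ of dimension $2a$ whose $H_1$ injects into
$H_1(X_U,\Q)$. So no circle of $\TT'$ has a fixed point. The orbit of $x$ is tangent
to the space of the $\chi_\xi(x)$, which has complex dimension ${\rm rank}\,df_x$.
Hence $a\leq r(b)$.

Conversely, fix $F$ and consider the map $\xi\mapsto\chi_\xi\lrcorner\,c_1(H)$ from
$\Omega_{B,b}$ to $H^1(\wt F,\mathcal{O})$. It factors through
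$H^1(X_b,\mathcal{O})$, hence through the $0$-th graded piece of the Hodge filtration
on $H^1(X_b,\mathbb{C})$. So it has rank at most $a$, and its kernel $N$ has dimension
at least $n-a$. The flows of the $\chi_\xi$, $\xi\in N$, preserve the line bundle
$H_{\mid\wt F}$. They thus generate a connected commutative linear group acting on
the normalization of $F$. By Borel's theorem it has a fixed point. At the
corresponding point of $F$, the rank of $df$ is at most $a$.
\end{proof}

The following is proved in \cite[Theorem 4.6]{voisinchern} under assumptions on the
dimensions of the other strata. We use the same bundle $\mathcal{E}$ as there.

\begin{prop}\label{propchern}
If $C(c_{2i})\neq0$, then $\dim B_{\leq n-i}=n-i$.
\end{prop}
\begin{proof}
Otherwise, a general linear subspace $P\subset B$ of dimension $i$ misses
$B_{\leq n-i}$. Let $g:X_P\rightarrow P$ be the restriction of $f$. The variety $X_P$
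is smooth, and its conormal bundle $N^*=\mathcal{O}(-L)^{n-i}$ is isotropic. The bundle
$\mathcal{E}=(N^*)^\perp/N^*\subset\Omega_{X_P}$ has rank $2i$ and contains the image of
$g^*\Omega_P$. By Lemma \ref{lelambda}, a generic $C^\infty$ section $\xi$ of
$\Omega_P$ meets $\Lambda_g$ over finitely many points $b$. The section $g^*\xi$ of
$\mathcal{E}$ vanishes only over these points, so $c_{2i}(\mathcal{E})$ is a sum of local
Euler classes in the groups
$$H^{4i}(X_P\cap X_U,\,(X_P\cap X_U)\setminus X_b;\,\Q).$$
The torus $\TT'$ acts on this pair and on $\mathcal{E}$, and it fixes $g^*\xi$. So
the local class lifts to equivariant cohomology. As the stabilizers are finite,
this is the cohomology of the quotient pair. The quotient is an orbifold of real
dimension $2(n+i)-2r(b)<4i$. Hence $c_{2i}(\mathcal{E})=0$ in $H^{4i}(X_P,\Q)$.

We have $c(\mathcal{E})=c(X)(1-L^2)^{i-n}$ on $X_P$. The relations
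$L^{n-j+1}c_{2j}(X)=0$ (see \cite{voisinchern}) show that $c_{2i}(\mathcal{E})$ pushes
forward to $L^{n-i}c_{2i}(X)$. But $\int_Xc_{2i}(X)L^{n-i}H^{n-i}$ is a nonzero
multiple of $C(c_{2i})$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{theofiber}}\label{secfiber}

We prove a more precise statement, which is a form of Bloch's conjecture for the
fibers. Fix $b\in B$, and put
$$\Sigma_b:=\{[x],\ x\in X_b\}\subset\CH_0(X),\qquad\kappa:=\dim\Sigma_b.$$

\begin{theo}\label{theofiberplus}
One has $\kappa\leq r(b)$. There exist an abelian variety $Q$ of dimension $\kappa$,
a family $\bar z$ on $Q$ with $\mu_*\bar z(v)=\bar z(mv)$, and for each component $F$
of $X_b$ a smooth surjective morphism $\psi_F:\wt F\rightarrow Q$, such that the class in
$X$ of any $x\in\wt F$ is $\bar z(\psi_F(x))$. The torus $\TT$ permutes the fibers of
$\psi_F$ transitively.
\end{theo}

By the last assertion, every fiber of $\psi_F$ has an image of dimension
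$n-\kappa\geq n-r(b)$ in $X$. This implies Theorem \ref{theofiber}.

\subsection{Semi-abelian reduction}

Let $B'\rightarrow B$ be a normal finite Galois cover, with group $G$, which
trivializes the $3$-torsion of $A$. Choose an equivariant resolution
$\wt B\rightarrow B'$ in which the preimage of $B\setminus B^0$ and the preimage $E$ of
$b$ are simple normal crossing divisors. The pull-back of $A$ extends uniquely to a
semi-abelian scheme $\cG\rightarrow\wt B$ \cite[I.2.7, V.6.7]{faltingschai}, on which
$G$ acts. The family $z$ of (\ref{eqz}) extends to a $G$-invariant family on $\cG$,
and still satisfies $\mu_*z(g)=z(mg)$.

As $f$ is flat, $X\times_B\wt B$ is irreducible. Let $Y$ be an equivariant resolution
of it, in which the preimage $Y_b$ of $b$ is a simple normal crossing divisor. The
family $(y,g)\mapsto z(u(y)+g)$, defined over $B^0$, extends to a $G$-invariant family
$z'$ on $Y\times_{\wt B}\cG$. If $y$ lies over $x\in X$, then $z'(y,0)=[x]$.

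\begin{lemm}\label{lespecial}
Let $y\in Y_b$ lie over $e\in E$. There exists $g_y\in\cG_e$ such that
$z'(y,g)=z(g_y+g)$ for all $g\in\cG_e$. Moreover $z(\cG_e)=\Sigma_b$ for every $e\in E$.
\end{lemm}
\begin{proof}
Choose a germ of smooth curve $y(t)$ in $Y$ with $y(0)=y$, lying over $B^0$ for
$t\neq0$. Over it, $\cG$ is the identity component of the N\'eron model. So
$Nu(y(t))$ extends to a section of $\cG$ for some $N>0$. Multiplication by $N$ on
$\cG$ is \'etale and surjective. After an \'etale base change, this section is
therefore $Ng_y(t)$ for a section $g_y(t)$ of $\cG$. Then $u(y(t))-g_y(t)$ is torsion.
Extend $g$ to a section $g(t)$. By (F2), $z'(y(t),g(t))=z(g_y(t)+g(t))$ for $t\neq0$,
hence also for $t=0$.

Any pair $(x,e)\in X_b\times E$ lifts to some $y$, and $[x]=z(g_y)$. Thus
$\Sigma_b\subset z(\cG_e)$. Conversely, take a curve in $\cG$ through $g\in\cG_e$ lying
generically over $B^0$, and lift a finite cover of it to $X$ through $u$. Its limit
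point $x\in X_b$ satisfies $[x]=z(g)$.
\end{proof}

Lemma \ref{lelinear} now applies to each component $E_j$ of $E$. It gives
$S_j\rightarrow E_j$ and $\phi_j:\cG_{S_j}\rightarrow Q_j$, with $\dim Q_j=\kappa$. For
$e\in E$, let $K_e\subset\cG_e$ be the largest connected algebraic subgroup under which
$z_{\mid\cG_e}$ is invariant. It has codimension at least $\kappa$. So it is the
identity component of the kernel of $\phi_j$ at any point of $S_j$ over $e$.

The spaces $H_1(\cG_e,\Q)$ are the stalks of a sheaf on $E$, given by the kernel of
the exponential map. On $S_j$, the morphism $\phi_j$ maps this sheaf onto the
constant sheaf $H_1(Q_j,\Q)$, and the stalks of the kernel are the $H_1(K_e,\Q)$. As
$\sqcup S_j\rightarrow E$ is proper and surjective, it follows that the spaces
$$\LL_e:=H_1(\cG_e/K_e,\Q)$$
form a local system $\LL$ on $E$, with locally constant Hodge structure. It is
$G$-equivariant because $z$ is $G$-invariant.

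\subsection{Monodromy}

The smoothness of $B$ enters here. It makes the local monodromy a group generated by
reflections, and reflections create rational curves, as in \cite{kollarlarsen}.

\begin{lemm}\label{leinertia}
Let $D\subset\wt B$ be a prime divisor whose image in $B$ is a divisor, and let
$\gamma\in G$ fix $D$ pointwise. Then $\gamma$ acts trivially on $\LL_e$ for
$e\in D\cap E$.
\end{lemm}
\begin{proof}
We first show that $\gamma$ fixes a subbundle of corank at most one of
${\rm Lie}\,\cG_{\mid D}$. As $\gamma$ has finite order, it suffices to check this at a
general point $e_1\in D$. Let $b_1$ be its image in $B$. By Lemma \ref{lelambda}, the
fiber of $\Lambda_f$ at $b_1$ is contained in a finite union of lines. So there is an
$(n-1)$-dimensional space of $1$-forms $\xi$ near $b_1$ such that, for $\xi\neq0$, the
field $\chi_\xi$ has no zero on $X_{b_1}$.

Such a field is a $\gamma$-invariant section of ${\rm Lie}\,\cG$, defined away from $D$
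near $e_1$. The square of its Hodge norm is the average of $|\chi_\xi|^2_\omega$ on the
fiber. It is therefore bounded above and below. The Hodge metric of
${\rm Lie}\,\cG$ has logarithmic singularities along $D$ \cite[V.4.5]{faltingschai}.
So the section extends across $D$ and does not vanish at $e_1$. This proves the
assertion.

It follows that $C:=(\gamma-1)\cG_e$ has dimension at most one, and
$\cG_e=\cG_e^\gamma+C$. If $C\neq0$, then $\gamma$ is a nontrivial group automorphism of
$C$, so $C/\langle\gamma\rangle$ is a rational curve. For $g\in\cG_e^\gamma$, the family
$v\mapsto z(g+v)$ on $C$ is $\gamma$-invariant, hence constant by (F2). Thus
$C\subset K_e$.
\end{proof}

\begin{lemm}\label{leconstant}
There exist an abelian variety $Q$ of dimension $\kappa$, a family $\bar z$ on $Q$ and
surjective homomorphisms $\phi_e:\cG_e\rightarrow Q$, $e\in E$, which are algebraic over
each $S_j$, such that $z_{\mid\cG_e}=\bar z\circ\phi_e$ and
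$\phi_{\gamma e}\circ\gamma=\phi_e$ for all $\gamma\in G$.
\end{lemm}
\begin{proof}
The preimage $\wt U\subset\wt B$ of $U$ retracts onto $E$, so $\LL$ extends to an
equivariant local system on $\wt U$. Away from an analytic subset $Z\subset U$ of
codimension at least two, $\wt U\rightarrow U$ is a finite Galois cover whose
stabilizers are inertia groups of divisors. These act trivially on $\LL$ by Lemma
\ref{leinertia}. Hence $\LL$ descends to $U\setminus Z$, which is simply connected.
So $\LL$ is equivariantly constant on the preimage of $U\setminus Z$, and therefore on
the manifold $\wt U$.

As $E/G$ is connected, the Hodge structure on $\LL$ is constant too. It is that of an
abelian variety $Q$. After scaling, we get isogenies $Q_j\rightarrow Q$, whose
compositions with the $\phi_j$ are the required $\phi_e$. The family on each $Q_j$
descends to $Q$ by (F2). The families so obtained coincide, since $E/G$ is connected
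and the $\phi_e$ are surjective.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{theofiberplus}]
Let $\Xi\subset Q$ be the group of translations preserving $\bar z$. It is a countable
union of closed subsets. It contains no nonzero abelian subvariety, because
$\dim\bar z(Q)=\dim Q$. So $\Xi$ is countable. It contains the torsion points, and it
is divisible because $\bar z(v+s\xi)$ is a polynomial in $s\in\Q$ \cite{beauab}.

For $y\in Y_b$ over $e$, let $\psi(y)\in Q/\Xi$ be the class of $\phi_e(g_y)$. It is
characterized by
$$z'(y,g)=\bar z(\psi(y)+\phi_e(g))\quad{\rm for\ all}\ g\in\cG_e.$$
So $\psi$ is $G$-invariant. Let $Y_j$ be a component of $Y_b$. By (F1), the pairs
$(y,v)\in Y_j\times Q$ with $v\equiv\psi(y)$ modulo $\Xi$ form a countable union of
closed subsets, with nonempty countable fibers over $Y_j$. One of these subsets is
finite and surjective over $Y_j$. Summing along its fibers gives a morphism
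$\psi_j:Y_j\rightarrow Q$ with $\psi_j\equiv N\psi$ modulo $\Xi$. We can take the same
integer $N>0$ for all $j$.

As $\Xi$ is countable, $\psi_j-\psi_l$ is locally constant on $Y_j\cap Y_l$, and $G$
permutes the $\psi_j$ up to constants. The $\psi_j^*$ therefore define a morphism of
Hodge structures
$$\psi^*:H^1(Q,\Q)\rightarrow{\rm Ker}\Big(\bigoplus_jH^1(Y_j,\Q)\rightarrow
\bigoplus_{j<l}H^1(Y_j\cap Y_l,\Q)\Big)^G={\rm Gr}^W_1H^1(Y_b,\Q)^G.$$
The right hand side is $\overline H^1(X_b)$. Indeed, $Y/G\rightarrow X$ is a proper
birational morphism from a normal variety to a smooth one, so it induces an
isomorphism of fundamental groups over $X_U$. The set $\Sigma_b$ is the union of the
sets $\bar z(\psi_j(Y_j)/N)$ and has dimension $\kappa$. So some $\psi_j$ is surjective,
and $\psi^*$ is injective. Proposition \ref{proptorus}(ii) gives $\kappa\leq r(b)$.

After replacing $N$ by a multiple, the composition
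$H^1(Q,\Q)\rightarrow\overline H^1(X_b)\rightarrow H^1(\wt F,\Q)$ comes from a morphism
$\psi_F:\wt F\rightarrow Q$. Some $Y_j$ dominates $F$, and we translate $\psi_F$ so that it
induces $\psi_j$. Replace $\bar z$ by $v\mapsto\bar z(v/N)$. Then the class of
$x\in\wt F$ is $\bar z(\psi_F(x))$, first on a dense open set and then everywhere.
Finally, $\psi_F$ is equivariant for a homomorphism $\TT\rightarrow Q$. This homomorphism
is injective on $H^1$ by Proposition \ref{proptorus}(i), hence surjective. So $\psi_F$
is smooth and $\TT$ permutes its fibers transitively.
\end{proof}

\section{Proof of Theorem \ref{theoorbit}}\label{secorbit}

We will enlarge the image of an orbit in $B$, one dimension at a time, by means of
rational curves. Call a curve {\it horizontal} if it is not contracted by $f$.

\begin{lemm}\label{ledivisor}
There is an effective $f$-ample divisor $D\subset X$, every point of which lies on a
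connected union of rational curves with a horizontal component.
\end{lemm}
\begin{proof}
The class $\theta=2q(H,L)H-q(H)L$ is $f$-ample and isotropic. Let $X_s$ be a very
general small deformation of the pair $(X,\theta)$. Its Picard group has rank one, so
its K\"ahler cone is the positive cone and $\theta$ is nef. By the SYZ theorem, $\theta$
defines a Lagrangian fibration on $X_s$. By \cite{hwangoguiso}, its discriminant is a
nonempty divisor, and a general singular fiber is either multiple or covered by
rational curves. The first case does not occur \cite{kim}, \cite{kamver}.

So $X_s$ contains a divisor covered by rational curves. The class of the divisor is a
positive multiple of $\theta$, and the class of the curves is a positive multiple of
$q(\theta,\cdot)$. By properness of the relative cycle spaces, the divisor and the curves
specialize to $X$. The limit curves have positive $L$-degree, since $q(\theta,L)>0$.
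\end{proof}

Let $O$ be an orbit of dimension $i$. Among the irreducible closed subsets
$V\subset O$ of dimension $i$, choose one for which $T:=f(V)$ has maximal dimension $a$.
We assume $a<i$ and look for a contradiction.

Let $t\in T$ be very general, and apply Theorem \ref{theofiberplus} to $X_t$. If
$\kappa=n$, then $X_t$ is smooth, and we simply take $Q=X_t$ and $\psi_F={\rm Id}$. The
fiber $V_t$ has dimension $i-a$, and the fibers of $\psi_F$ have dimension $n-\kappa$.
So $V_t$ gives an irreducible closed subset $\overline V\subset Q$ on which $\bar z$ is
the class of $O$, with
\begin{equation}\label{eqcodim}
{\rm codim}_Q\overline V\leq n+a-i.
\end{equation}

\begin{lemm}\label{lecurves}
There exist a smooth irreducible variety $Y$ of dimension at least $n-1$, a morphism
$\psi:Y\rightarrow Q$, a $\PP^1$-bundle $C\rightarrow Y$, and a morphism
${\rm ev}:C\rightarrow X$ which is generically finite onto its image, such that:

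(i) each curve ${\rm ev}(C_y)$ is horizontal, meets $X_t$, and consists of points of
class $\bar z(\psi(y))$;

(ii) if $\kappa<n$, the map $\psi$ is dominant; if $\kappa=n$, the set
$\psi(Y)-\overline V$ is dense in $Q$.
\end{lemm}
\begin{proof}
Assume first that $\kappa=n$. The set $D\cap X_t$ contains an ample divisor, and every
translate of $\overline V$ meets this divisor since $\dim\overline V>0$. So one of its
components $Y_0$ satisfies $Y_0-\overline V=Q$. As $X_t$ contains no rational curve,
each point of $Y_0$ lies on a horizontal rational curve. These curves form a family
over a generically finite cover $Y$ of an open set of $Y_0$. They sweep out a variety
whose closure strictly contains $Y_0$, so ${\rm ev}$ is generically finite.

Assume now that $\kappa<n$. Consider the space of pointed horizontal irreducible rational
curves whose marked point lies in $X_t$. Rational curves in $X$ move in families of
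dimension at least $2n-2$ \cite{ran}, \cite[Theorem 4.1]{amerikverbitsky}, and $X_t$ is
locally defined by $n$ equations. So all components of this space have dimension at least
$n-1$. Call a component {\it full} if the classes of its marked points form a set of
dimension $\kappa$.

Full components exist. Indeed, the image of any fiber of $\psi_F$ has positive
dimension, so it meets $D$. A connected curve which meets $X_t$ and is not contained in
it has a horizontal component meeting $X_t$. Hence each class in $\Sigma_t$ is the class
of a marked point, and there are countably many components.

Choose a full component $Y$ of minimal $H$-degree. We claim that its evaluation map is
generically finite. If not, take a very general curve of $Y$ and a general point $p$ on
it, so that $p\notin X_t$. There is a one-parameter family of curves of $Y$ through $p$.
Complete it in the Chow variety. Suppose that all its members are reduced and
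irreducible. Then all curves on the surface that they sweep out are numerically
proportional \cite[II.4.21]{kollar}, so they have positive $L$-degree. The surface thus
meets $X_t$ in a finite set. Hence all members pass through a second fixed point, which
contradicts bend-and-break \cite[II.5.5]{kollar}.

So some member is reducible or nonreduced. It has a horizontal component of smaller
degree which meets $X_t$, and whose points have class $[p]$. By the last assertion of
Lemma \ref{leroitman}, these classes $[p]$ form a set of dimension $\kappa$. So there is
a full component of smaller degree. This contradiction proves the claim.

Replace $Y$ by a generically finite cover of an open set, on which the marked point lifts
to some $\wt F$, and compose with $\psi_F$. This gives $\psi$, which is dominant because
$Y$ is full.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoorbit}]
We identify the very general point $t$ with the geometric generic point of $T$. The
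above data then spread out over a smooth generically finite cover $T'$ of an open set of
$T$. We get an abelian scheme $\cQ\rightarrow T'$ with a family $\bar z$, a subvariety
$\overline{\mathcal{V}}\subset\cQ$ on which $\bar z$ is the class of $O$, and maps
$$X\stackrel{\rm ev}{\longleftarrow}\cC\longrightarrow\cY\stackrel{\psi}{\longrightarrow}\cQ.$$
Let $\sigma_\cQ$ be the $2$-form given by (F3). It vanishes on the fibers of
$\cQ\rightarrow T'$, since $F$ is Lagrangian. The total space of the $\wt F$ has
dimension $n+a$ and maps generically finitely to its image in $X$. So $\sigma$ has rank at
least $2a$ on it. Hence $\sigma_\cQ$ has generic rank $2a$.

The form $\psi^*\sigma_\cQ$ also has generic rank $2a$. This is clear if $\psi$ is
dominant. If $\kappa=n$, the kernel of $\sigma_\cQ$ along $X_t$ is the translation
invariant space of the $\chi_\xi$ with $\xi$ conormal to $T$. It contains the tangent
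space of $\overline V$ at a general point, because $V$ is isotropic and dominates $T$.
By Lemma \ref{lecurves}(ii), this kernel and the tangent space of $\psi(\cY)$ at a
general point together span $T_\cQ$. So the rank is again $2a$.

By (F3), ${\rm ev}^*\sigma$ is the pull-back of $\psi^*\sigma_\cQ$. It has generic rank
$2a$, and the curves $\cC_y$ are tangent to its kernel. Now the kernel of a $2$-form of
rank $2a$ lies in every isotropic subspace of codimension at most $a$. We use this twice.

First, the fibers of $\cC\rightarrow T'$ are isotropic of codimension $a$. So, at a general
point, they are tangent to ${\rm Ker}\,({\rm ev}^*\sigma)$, which contains
${\rm Ker}\,d\,{\rm ev}$. As ${\rm ev}$ is generically finite on these fibers, it is
generically finite on $\cC$. Secondly, $f({\rm ev}(\cC))$ is not contained in $T$.
Otherwise the fibers of $f\circ{\rm ev}$ would be isotropic of codimension at most $a$.
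They would then contain the curves $\cC_y$, which are horizontal.

Shrink $\cY$ so that, for all $y\in\cY$, the map ${\rm ev}$ is quasi-finite at the general
point of $\cC_y$, and $f({\rm ev}(\cC_y))\not\subset T$. On the geometric generic fiber,
$\psi(Y)-\overline V$ is still dense and constructible, so it contains a torsion point
$\tau$. After a base change, we view $\tau$ as a section of $\cQ$. Then
$\psi^{-1}(\overline{\mathcal{V}}+\tau)$ has a component $V_1$ which dominates $T'$. As
$\cQ$ is smooth, (\ref{eqcodim}) gives
$$\dim V_1\geq(n-1+a)-(n+a-i)=i-1.$$
Let $V_2$ be the closure of ${\rm ev}(\cC_{\mid V_1})$. It is irreducible of dimension at
least $i$. It lies in $O$, since $\bar z$ is invariant under $\tau$. Its image $f(V_2)$
contains $T$ by Lemma \ref{lecurves}(i), and is different from $T$. This contradicts the
maximality of $a$.
\end{proof}

\section{Proof of Theorem \ref{theomain} and Corollary \ref{coromain}}\label{secmain}

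\subsection{Riess' correspondences}

We use the following result of Riess \cite{riess}, \cite{riess2}, also stated in
\cite[Theorem 5.7]{voisinchern}. Let $\lambda\in{\rm NS}(X)$ be isotropic and in the closure
of the positive cone. Then there exist a projective hyper-K\"ahler manifold $X'$ birational
to $X$ and an effective cycle $\Gamma\subset X\times X'$ such that $\Gamma_*\lambda$ is nef,
and $\Gamma_*$ is an isomorphism of Chow rings and of cohomology rings which preserves $q$
and the Chern classes. The cycle $\Gamma$ is the special fiber of the graph of a
bimeromorphic map between smooth families over a curve. On $\CH_0$, it acts as the
birational map does.

\begin{lemm}\label{lebirational}
One has $\Gamma_*S_i\CH_0(X)=S_i\CH_0(X')$ and $\dim S_iX=\dim S_iX'$.
\end{lemm}
\begin{proof}
The fibers of the support of $\Gamma$ over $X$ are fibers of a modification of a manifold,
so they are rationally chain connected. Thus $\Gamma_*[x]=[x']$ for any $(x,x')$ in this
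support. For a subvariety $V\subset X$, the homology class $\Gamma_*[V]$ is nonzero and
supported on $\Gamma(V)$. So $\dim\Gamma(V)\geq\dim V$. Taking $V\subset O_x$ and using
symmetry, we get $\dim O_x=\dim O_{x'}$. Taking next $V\subset S_iX$ gives the second
equality.
\end{proof}

\subsection{The splitting}

\begin{proof}[Proof of Theorem \ref{theomain}]
By Lemma \ref{lebirational} and the SYZ theorem, we may assume that $L=f^*\mathcal{O}(1)$ for a
Lagrangian fibration $f$. The decomposition of $\CH_0(X)$ does not change if we replace
$\theta$ by a positive multiple, or add to it a multiple of $L$. So we may assume that
$q(\theta)=0$. The inequality $\dim S_iX\leq2n-i$ always holds
\cite[Theorem 1.3]{voisincoiso}.

Assume first that $C(c_{2i})\neq0$, and put $k=n-i$. By Proposition \ref{propchern},
$B_{\leq k}$ has a component $B_1$ of dimension $k$. Let $N\subset\CH_0(X)$ be the span of
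the points of $f^{-1}(B_{\leq k})$. By Theorem \ref{theofiber}, we have
$f^{-1}(B_{\leq k})\subset S_iX$, so $\dim S_iX=2n-i$. By Theorem \ref{theoorbit}, the image
in $\PP^n$ of an orbit of dimension at least $i$ meets $B_1$. Hence
$$S_i\CH_0(X)=N.$$
Next we claim that
\begin{equation}\label{eqchain}
L^i\cdot\CH_i(X)\subset N\subset W_k\subset\theta^i\cdot\CH_i(X).
\end{equation}
The first inclusion holds because $L^i$ is proportional to $f^*[B_1]$. For the second, let
$b\in B_{\leq k}$. By Theorem \ref{theofiberplus}, the points of $X_b$ lie in the image of a
map $\CH_0(Q)\rightarrow\CH_0(X)$ which intertwines $[m]_*$ and $\mu_*$, with $\dim Q\leq k$.
By \cite{beauab}, this image lies in $W_k$. The third inclusion is Lemma \ref{lemu}.

Now apply Riess' result to $\theta$. On $X'$, the class $\Gamma_*\theta$ defines a Lagrangian
fibration, and $q(\Gamma_*L,\Gamma_*\theta)>0$. So (\ref{eqchain}) holds on $X'$ with the roles
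of $L$ and $\theta$ exchanged. As $\Gamma_*$ is a ring isomorphism, we get
$\theta^i\cdot\CH_i(X)\subset L^i\cdot\CH_i(X)$. All the inclusions in (\ref{eqchain}) are
therefore equalities.

Assume finally that $i=n$ and $C(c_{2n-2})\neq0$. The zeroes of $u$ form a subvariety of
dimension $n$ whose points have class $L^n\theta^n/d$, and this class spans $W_0$. Together
with Theorem \ref{theoorbit}, this gives $\dim S_nX=n$ and
$$W_0\subset S_n\CH_0(X)\subset L^n\cdot\CH_n(X).$$
Let $\gamma\in\CH_n(X)$. By the case $i=n-1$, we have $L^n\gamma\in W_1$. On the geometric
generic fiber of $f$, the component of $\gamma$ in $\CH^n_{(1)}$ is $\theta^{n-1}M$ for a
unique $M\in{\rm Pic}^0\otimes\Q$. By uniqueness, $M$ is Galois invariant, so it comes from a
divisor class on $X$. The component of $L^n\gamma$ in $\CH_0(X)_2$ is thus
$L^n\theta^{n-1}M$, which is a product of divisors of degree zero. It vanishes by the weak
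splitting property, which holds for $X$ by \cite{riess} and the SYZ theorem. Hence
$L^n\gamma\in W_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coromain}]
One always has $C(1)>0$ and $C(c_2)>0$. Our $X$ has $b_2\geq4$, so $C(c_4)>0$ when $n\geq3$,
by the last proposition of \cite[Section 2]{beckmannsong}. Theorem \ref{theomain} thus covers
$i\leq2$, and all $i$ when $n\leq3$. For OG6 and OG10, all the $C(c_{2i})$ are computed in
\cite[Section 4]{beckmannsong}, and they are positive.

For the two series, let $S$ be a $K3$ or abelian surface and $\alpha$ a divisor class on $S$.
We denote also by $\alpha$ the induced classes. By \cite[Theorem 4.2]{egl} and G\"ottsche's
formula, there is a universal series $\beta(w)$ such that
$$\sum_nw^n\int_{S^{[n]}}c(S^{[n]})e^\alpha=\prod_{l>0}(1-w^l)^{-c_2(S)}\cdot
\exp\Big(\frac{\alpha^2}{2}\beta(w)\Big).$$
Let $S$ be abelian and $K\subset S^{[n]}$ the generalized Kummer variety. The \'etale cover
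$S\times K\rightarrow S^{[n]}$, of degree $n^4$, shows that $\int_Kc(K)e^\alpha$ is $n^2$ times
the coefficient of $w^n$ in $\frac{2}{\alpha^2}(\exp(\frac{\alpha^2}{2}\beta)-1)$. As
$\chi_{\rm top}(K)=n^3\sum_{l\mid n}l$ \cite{gottschesoergel}, we get
$\beta=\sum_{n>0}(n\sum_{l\mid n}l)w^n$. These coefficients are positive. Hence all the
$C(c_{2i})$ are positive in both series.
\end{proof}

\section{Support for Chern monomials}\label{secsupport}

\begin{proof}[Proof of Theorem \ref{theosupport}(i)]
The proof of \cite[Theorem 4.11]{voisinchern} uses the assumption on the rank strata only
through \cite[Lemma 4.10]{voisinchern}. That lemma concerns the bundle of pairs $(b,V)$ with
$V\subset T_{B,b}$ of dimension $i-1$. It says that the pairs for which $V^\perp$ contains a
nonzero element of $\Lambda_f$ form a subset of codimension at least $i$. This always holds.
Indeed $\dim\PP(\Lambda_f)\leq n-1$ by Lemma \ref{lelambda}, so the subset has dimension at
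most $n-1+(i-1)(n-i)$, while the bundle has dimension $n+(i-1)(n-i+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theosupport}(ii)]
Let $S\subset\PP^5$ be a very general intersection of three quadrics, with hyperplane class
$h$. Let $f:X\rightarrow|h|$ be the moduli space of stable sheaves with Mukai vector $(0,h,1)$.
Let $C$ be a very general point of the discriminant divisor. It is an irreducible curve with
one node. Let $\nu:\wt C\rightarrow S$ be its normalization, which has genus $4$, and let
$p,p'$ be the preimages of the node. Push-forward by $\nu$ maps $J={\rm Pic}^4(\wt C)$ to
$f^{-1}(C)$. It suffices to show that $c_2(X)^2_{\mid J}\neq0$.

Let $\mathcal{P}$ be a Poincar\'e bundle on $\wt C\times J$, let
$\mathcal{F}=\nu_*\mathcal{P}$, and put $M=\mathcal{P}_p\otimes\mathcal{P}_{p'}^{-1}$. The fiber
product $\wt C\times_S\wt C$ consists of the diagonal and two transverse points. So, in
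$K$-theory,
$$\nu^*\mathcal{F}=\mathcal{P}\otimes(1-N_\nu^*)+\mathcal{O}_p\boxtimes\mathcal{P}_{p'}
+\mathcal{O}_{p'}\boxtimes\mathcal{P}_p.$$
The bundle $T_{X\mid J}$ is the relative $\mathcal{E}xt^1(\mathcal{F},\mathcal{F})$, and the
relative $\mathcal{E}xt^0$ and $\mathcal{E}xt^2$ are trivial. By adjunction,
$T_{X\mid J}=\mathcal{O}^8+M+M^{-1}$ in $K_0(J)$ (compare \cite[Lemma 5.2]{voisinchern}).
Therefore
$$c_2(X)^2_{\mid J}=c_1(M)^4\quad{\rm in}\ \CH_0(J).$$

Small deformations of the stable curve $C$ are again intersections of three quadrics in
$\PP^4$, and they are hyperplane sections of small deformations of $S$. So $(\wt C,p,p')$ is
a very general point of $\mathcal{M}_{4,2}$. If $c_1(M)^4$ vanished, it would vanish by
specialization for every two-pointed genus $4$ curve of compact type. Take a chain of
elliptic curves $E_1,\ldots,E_4$, with $p$ on $E_1$ and $p'$ on $E_4$. The point $p-p'$, which
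corresponds to $M$, specializes to $(x_1,\ldots,x_4)\in\prod E_j$. Here $x_j$ is the difference
of the two special points of $E_j$, and it can be chosen freely. Then
$$c_1(M)^4=24\,([x_1]-[0])\times\cdots\times([x_4]-[0]).$$
This family of zero-cycles acts nontrivially on $H^{4,0}(\prod E_j)$. By \cite{mumford} and
\cite{roitman}, it is nonzero for very general $x_j$.
\end{proof}

\end{document}
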